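\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\OO{\mathcal O}
\newcommand\W{\mathcal W}
\newcommand\F{\mathcal F}
\newcommand\M{\mathsf M}
\newcommand\Pee{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\ve{^\vee}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\ex{ex}
\DeclareMathOperator\coker{coker}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Corollary}[equation]{Corollary}
\newenvironment{Proof}{\par\noindent\emph{Proof\ }}{\ \ q.e.d.\par\medskip}
\newenvironment{Remarks}{\par\noindent\textbf{Remarks}\ }{\par\medskip}

\begin{document}

\title{\textbf{Uniqueness of Mukai bundles on curves, and Lazarsfeld
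bundles of any rank on $K3$ surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We show that on any Brill--Noether general curve of genus $g\ge5$ a
semistable bundle of rank $r$ and degree at most $2g-2$ has at most
$r+g/r$ independent sections, and we classify the bundles for which
equality holds. They are stable, and there is at most one with any
given determinant; it is a reduced point of its Brill--Noether locus.
This needs no $K3$ surface and no Petri condition, and holds in every
characteristic. We then prove that if a complex Brill--Noether general
curve of genus $g=rs\ge6$, with $r,s\ge2$, lies on a $K3$ surface of
any Picard rank, it carries exactly one such bundle with canonical
determinant. This is the restriction of the Lazarsfeld bundle of an
extremal line bundle precisely when that line bundle does not extend
to the surface with its sections. In particular we answer a question
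of Bayer, Kuznetsov and Macr\`\i: their stability and uniqueness
theorems, proved in ranks 2 and 3, hold in all ranks.
\end{abstract}

\section{Introduction}

Several of Mukai's descriptions of curves and Fano 3-folds of small
genus \cite{Mu2}, \cite{Mu3}, \cite{Mu4} start from a single vector
bundle. On a curve $C$ of genus $g=rs$ it is a stable bundle of rank
$r$ and canonical determinant, with $r+s$ sections. If $C$ lies on a
$K3$ surface $S$ one expects to obtain it by restricting the rigid
bundle with Mukai vector $(r,C,s)$. On the surface a stable bundle
with this Mukai vector is unique by Riemann--Roch \cite{Mu1}.
Uniqueness on the curve is more delicate, and is the subject of this
paper.

Mukai proved it in genus 6, 8 and 9, and Voisin \cite{V} treated rank
two for general curves on general $K3$ surfaces. Feyzbakhsh \cite{Fe}
used wall-crossing to prove it when $\Pic S=\Z C$ and $g$ is large
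compared with $r$. Bayer, Kuznetsov and Macr\`\i\ \cite{BKM} based
their construction of Mukai's bundles on Fano 3-folds on two related
results, valid in any genus. Let $C\subset S$ be
Brill--Noether--Petri general, let $\xi$ be a line bundle on $C$ with
$h^0(\xi)=r$ and $h^1(\xi)=s$, and suppose that $r\in\{2,3\}$. The
first result (\cite{BKM} Theorem 1.3) is that the Lazarsfeld bundle of
$\xi$ is stable unless $\xi$ extends to $S$. The second (\cite{BKM}
Theorem 1.4) is that, if $\Pic S=\Z C$, the restriction of its dual to
$C$ is the only non-split extension of $K_C\xi^{-1}$ by
$(H^0(\xi)^*\otimes\OO_C)/\xi^{-1}$ that is exact on sections. They
expect both statements to hold for all $r$, and leave this as an open
question (\cite{BKM} Section 1.4). We prove both for all $r$, under
weaker hypotheses. In fact the uniqueness turns out to be a property
of the curve alone.

In Section 2 we work on an arbitrary Brill--Noether general curve of
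genus $g\ge5$. We show that a semistable bundle of rank $r$ and degree
at most $2g-2$ satisfies $h^0\le r+g/r$ (Theorem \ref{bound}), and
that the bundles attaining this bound, which we call \emph{Mukai
bundles}, are extensions of the kind just described, except that their
determinant need not be canonical (Theorem \ref{structure}). For
curves generating the Picard group of a $K3$ surface, Feyzbakhsh and
Li \cite{FL} have the bound $h^0<r+g/r+r/g$ in degree $2g-2$. Our tool
is a lemma of Paranjape and Ramanan \cite{PR}, which has been used for
Clifford-type inequalities by Lange and Newstead \cite{LN}, among
others. The stability of such extensions on $K3$ curves was studied in
low rank in \cite{FO}, \cite{AFO}.

Section 3 contains the main result, Theorem \ref{main}: \emph{a
Brill--Noether general curve carries at most one Mukai bundle of given
rank and determinant}. We first show that a Mukai bundle is an
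extension in one way for \emph{every} choice of $\xi$. Two different
Mukai bundles would then span a pencil of extensions, and comparing
the presentations of this pencil forces one of its members to split.
The determinant is automatically canonical when there are only
finitely many $\xi$; an example shows that it need not be otherwise.

Section 4 turns to $K3$ surfaces, of arbitrary Picard rank. We show
that the extension defined by a Lazarsfeld bundle splits if and only
if $\xi$ extends to the surface (Theorem \ref{extend}), which gives the
stability criterion. We deduce that every Brill--Noether general curve
of genus $rs\ge6$ on a $K3$ surface has exactly one Mukai bundle of
rank $r$ and canonical determinant (Theorem \ref{K3}). For smooth
curves and the Mukai vector $(r,C,s)$ this removes the large genus
hypothesis of \cite{Fe}. We say nothing about the singular curves and
positive dimensional moduli spaces which are also treated there.

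\section{Bundles with many sections}

In this section and the next the ground field $k$ is algebraically
closed, of any characteristic. We fix a smooth connected projective
curve $C$ of genus $g\ge5$, with canonical bundle $K$, and assume that
it is \emph{Brill--Noether general}:
$$
h^0(A)\,h^1(A)\le g \qquad\text{for every line bundle $A$ on $C$.}
$$
For real $t>0$ and integers $n\ge0$ put
$$
\phi_t(n)=n+\frac{tn}{n+1},
$$
which is strictly increasing in $n$. By Riemann--Roch, a line bundle
$A$ with $h^0(A)>0$ satisfies
\begin{equation} \label{BN}
\deg A\,\ge\,\phi_g\big(h^0(A)-1\big).
\end{equation}

The \emph{excess} of a vector bundle $G$ is $\ex G=h^0(G)-\rk G$; it
is subadditive in short exact sequences. Call $G$ \emph{minimal} if
$\ex G>0$ but no subsheaf of smaller rank has positive excess.

\begin{Lemma} \label{PR} \emph{\cite{PR}}
A minimal bundle $G$ of rank $\rho$ and excess $\sigma$ has degree at
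least $\phi_g(\rho\sigma)$.
\end{Lemma}

\begin{Proof}
By minimality every $\rho$-dimensional subspace $W\subset H^0(G)$
generates a subsheaf of rank $\rho$, so $\Lambda^\rho W\to H^0(\det G)$
is non-zero. These maps form a nowhere vanishing section of
$H^0(\det G)\otimes\OO(1)$ on the Grassmannian $\Gr(\rho,H^0(G))$,
which has dimension $\rho\sigma$. As $\OO(1)$ is ample we get
$h^0(\det G)\ge\rho\sigma+1$, and (\ref{BN}) applies.
\end{Proof}

Given any bundle $G$ of positive excess, choose a subbundle $G_1$ of
least rank among those of positive excess. Saturating a subsheaf does
not lower its excess, so $G_1$ is minimal. Repeat this in $G/G_1$, and
continue until the quotient has no subsheaf of positive excess. We
obtain a filtration by subbundles
\begin{equation} \label{filt}
0=G_0\subset G_1\subset\dots\subset G_m\subset G, \qquad m\ge1,
\end{equation}
in which $G_i/G_{i-1}$ is minimal, of rank $\rho_i$ and excess
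$\sigma_i$ say, and $\ex(G/G_m)\le0$. Thus
\begin{equation} \label{sums}
\sum\sigma_i\ge\ex G \qquad\text{and}\qquad
\deg G_m\ge\sum\phi_g(\rho_i\sigma_i).
\end{equation}

Say that $G$ is \emph{strictly generated} if it is globally generated
and $H^0(G\ve)=0$. Every non-zero locally free quotient of such a
bundle is again strictly generated, and so has positive excess. So for
strictly generated bundles $G_m=G$.

To use (\ref{sums}) we need the following inequality.

\begin{Lemma} \label{num}
Let $\rho_i,\sigma_i$, $1\le i\le m$, be positive integers, and set
$n=(\sum\rho_i)(\sum\sigma_i)$. For any real number $0<t\le n$,
$$
\sum\phi_t(\rho_i\sigma_i)\,\ge\,2t-2.
$$
If equality holds then $t=n$, $m=2$, and either $\rho_2=\sigma_1=1$ or
$\rho_1=\sigma_2=1$.
\end{Lemma}

\begin{Proof}
Write $n_i=\rho_i\sigma_i$. The difference of the two sides is
$\alpha-t\beta$, where
$$
\alpha=2+\sum n_i, \qquad \beta=2-\sum\frac{n_i}{n_i+1}.
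$$
This is positive if $\beta\le0$, in particular if $m\ge4$. If
$\beta>0$ it is strictly decreasing in $t$, so it is enough to compare
$\alpha$ with $n\beta$. We use the identity
\begin{equation} \label{ident}
n_in_j+1-\rho_i\sigma_j-\rho_j\sigma_i
=(\rho_i\sigma_j-1)(\rho_j\sigma_i-1)\ \ge\ 0.
\end{equation}

For $m=1$ we have $\beta=\alpha/(n+1)$, so $n\beta<\alpha$. For $m=2$
we have $\beta=\alpha/\big((n_1+1)(n_2+1)\big)$, and $(n_1+1)(n_2+1)-n$
is the quantity (\ref{ident}) for $(i,j)=(1,2)$. This gives
$n\beta\le\alpha$, with equality only in the two cases stated. For
$m=3$, order the terms so that $n_1\le n_2\le n_3$. Then
$\beta\le1/(n_3+1)$, while by (\ref{ident})
$$
n\ \le\ \sum n_i+\sum_{i<j}n_in_j+3
\ =\ (n_3+1)\alpha-(n_3^2-n_1n_2)-(2n_3-1)\ <\ (n_3+1)\alpha.
$$
So $n\beta<\alpha$ again.
\end{Proof}

\begin{Prop} \label{slope}
Let $r$ be a positive integer, and let $G$ be a bundle with $\rk G\le r$
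and $\ex G\ge g/r$. In any filtration (\ref{filt}) the slope of $G_m$
is at least $(2g-2)/r$. If equality holds then
\begin{itemize}
\item $G_m=G$ has rank $r$, $m=2$, and $\ex G=\sigma_1+\sigma_2=g/r$,
\item $G_i/G_{i-1}$ has degree exactly $\phi_g(\rho_i\sigma_i)$, and
\item either $\rho_2=\sigma_1=1$ or $\rho_1=\sigma_2=1$.
\end{itemize}
\end{Prop}

\begin{Proof}
Let $\rho=\rk G_m$ and $t=\rho g/r$. Then $t\le g$, and
$t\le\rho\sum\sigma_i$ by (\ref{sums}). Since
$\phi_g(n)\ge\phi_t(n)+(g-t)/2$ for $n\ge1$, Lemma \ref{num} gives
$$
\deg G_m\ \ge\ 2t-2+\frac{g-t}2\ \ge\ 2t-2+\frac{2(g-t)}g
\ =\ \rho\,\frac{2g-2}r.
$$
As $g\ge5$ the second inequality is strict unless $t=g$, that is
$\rho=r$. The other assertions follow from the case of equality in
Lemma \ref{num}.
\end{Proof}

\begin{Theorem} \label{bound}
Let $F$ be a semistable bundle of rank $r$ and degree at most $2g-2$
on a Brill--Noether general curve of genus $g\ge5$. Then
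$$
h^0(F)\le r+\frac gr.
$$
If equality holds then $\deg F=2g-2$, and $g=rs$ for integers
$r,s\ge2$.
\end{Theorem}

\begin{Proof}
Suppose that $\ex F\ge g/r$. No subbundle of $F$ has slope greater
than $(2g-2)/r$, so we are in the case of equality in Proposition
\ref{slope}. There $r=\rho_1+\rho_2$ and $g/r=\sigma_1+\sigma_2$.
\end{Proof}

\subsection*{Mukai bundles}

For the rest of the paper we fix a factorisation
$$
g=rs\ge6, \qquad r,s\ge2.
$$

\begin{Definition}
A \emph{Mukai bundle} of type $(r,s)$ on $C$ is a semistable bundle of
rank $r$ and degree $2g-2$ with $h^0\ge r+s$.
\end{Definition}

We do not ask that its determinant be $K$. Put
$$
d=\phi_g(r-1)=(r-1)(s+1), \qquad d'=\phi_g(s-1)=(r+1)(s-1),
$$
so that $d+d'=2g-2$. The hypothesis $g\ge6$ is equivalent to
$g>r+2$, and gives
\begin{equation} \label{steep}
rd'-(2g-2)\ =\ (r-1)d'-d\ =\ (r-1)(g-r-2)\ >\ 0.
\end{equation}
Let $\W$ be the set of line bundles of degree $d$ with $h^0\ge r$, and
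$\W'$ the set of those of degree $d'$ with $h^0\ge s$. By (\ref{BN})
their members have exactly $r$, respectively $s$, sections and no base
points. By Riemann--Roch, $\xi\mapsto K\xi^{-1}$ is a bijection from
$\W$ to $\W'$. We allow these sets to be infinite.

For $\xi\in\W$ define $Q_\xi$ by dualising the evaluation map:
\begin{equation} \label{Q}
0\to\xi^{-1}\to H^0(\xi)^*\otimes\OO_C\to Q_\xi\to0.
\end{equation}
It is a strictly generated bundle of rank $r-1$ and determinant $\xi$.

\begin{Lemma} \label{Qprops}
For $\xi\in\W$ and $\eta\in\W'$ we have $H^0(Q_\xi)=H^0(\xi)^*$ and
$\Hom(\eta,Q_\xi)=0$.
\end{Lemma}

\begin{Proof}
Certainly $H^0(\xi)^*\subset H^0(Q_\xi)$. So $Q_\xi\oplus\eta$ is
strictly generated, of rank $r$, degree $2g-2$ and excess at least
$s$. By Proposition \ref{slope} its excess is exactly $s$, which
proves the first claim.

A non-zero map $\eta\to Q_\xi$ would embed $H^0(\eta)$ in
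$H^0(\xi)^*$. If $r=2$ this is impossible since $s\ge3$. If $r\ge3$,
take a plane $U$ in the image. Then $U\otimes\OO_C\to Q_\xi$ has a
kernel, so $\xi^{-1}\subset U\otimes\OO_C$ in (\ref{Q}). The non-zero
sections of $\xi$ annihilated by $U$ would then vanish identically,
which is absurd.
\end{Proof}

For $\xi\in\W$ and $\eta\in\W'$ we consider extensions
\begin{equation} \label{ext}
0\to Q_\xi\to F\to\eta\to0
\end{equation}
that are exact on sections. Following \cite{BKM} we call them
\emph{Mukai extensions}. Their classes form the vector space
$$
\M(\eta,\xi)=\ker\Big(\Ext^1(\eta,Q_\xi)\to
\Hom\big(H^0(\eta),H^1(Q_\xi)\big)\Big).
$$

\begin{Theorem} \label{structure}
The Mukai bundles of type $(r,s)$ are exactly the middle terms of
non-split Mukai extensions. Every Mukai bundle $F$ is stable and
globally generated, with $h^0(F)=r+s$. Any proper subbundle of $F$
with positive excess is isomorphic to $Q_\xi$ for some $\xi\in\W$, and
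exhibits $F$ as a Mukai extension.
\end{Theorem}

\begin{Proof}
Let $F$ have rank $r$, degree $2g-2$ and excess at least $s$, and
suppose that it is either semistable or strictly generated. In both
cases equality holds in Proposition \ref{slope}, so $h^0(F)=r+s$. Let
$F_1\subset F$ be \emph{any} subbundle of least rank among those of
positive excess, and use it to start the filtration. There are two
possibilities:
\begin{itemize}
\item[(a)] $F_1$ has rank $r-1$, degree $d$ and $r$ sections, and
$F/F_1\in\W'$;
\item[(b)] $F_1\in\W'$.
\end{itemize}

In case (a) the subsheaf of $F_1$ generated by its sections has
positive excess. It therefore has rank $r-1$ and is minimal, so by
Lemma \ref{PR} its degree is at least $d$. Thus $F_1$ is globally
generated. By minimality it has no summand $\OO_C$, so
$H^0(F_1\ve)=0$. Setting $\xi=\det F_1$, the dual
$$
0\to F_1\ve\to H^0(F_1)^*\otimes\OO_C\to\xi\to0
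$$
of the evaluation sequence shows that $\xi\in\W$ and $F_1\cong Q_\xi$.
Since $h^0(F)=r+s$, the subbundle $F_1$ exhibits $F$ as a Mukai
extension.

If $F$ is a Mukai bundle then by (\ref{steep}) it has no subbundle in
$\W'$. So (a) holds, and the extension does not split.

Conversely let $F$ be given by a non-split Mukai extension
(\ref{ext}). It is strictly generated, so the dichotomy applies. By
Lemma \ref{Qprops} a subbundle belonging to $\W'$ would map
non-trivially, and so isomorphically, to $\eta$. This would split the
extension, so (b) never occurs. Hence every proper subbundle of
positive excess has rank $r-1$ and is as in (a).

It remains to show that this $F$ is stable. Let $0\ne N\subsetneq F$
be a subbundle. If $\ex N>0$ then $F/N\in\W'$, and its slope exceeds
$(2g-2)/r$ by (\ref{steep}). Otherwise $F/N$ is strictly generated,
with excess at least $s$ and rank less than $r$, and Proposition
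\ref{slope} gives the same conclusion.
\end{Proof}

\section{Uniqueness}

So far we know that a Mukai bundle contains $Q_\xi$ for \emph{some}
$\xi$. To compare two of them we need to be able to choose $\xi$ in
advance. The Riemann--Roch count which allows this is, for $r=2$, the
base point free pencil trick as used in \cite{Mu2}, \cite{V}.

\begin{Prop} \label{every}
Let $F$ be a Mukai bundle and let $\xi\in\W$ be arbitrary. Then
$\Hom(Q_\xi,F)$ is one dimensional, and its non-zero elements embed
$Q_\xi$ as a subbundle. Moreover $h^0(F\otimes\xi)=r(r+s)-1$.
\end{Prop}

\begin{Proof}
The image of a non-zero map $Q_\xi\to F$ is strictly generated, so has
positive excess. By Theorem \ref{structure} its saturation has rank
$r-1$ and degree $d$, the same as $Q_\xi$. So the map is the inclusion
of a subbundle.

Two independent such maps would therefore give an exact sequence of
bundles on $C\times\Pee^1$,
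$$
0\to Q_\xi\boxtimes\OO(-1)\to F\boxtimes\OO\to
(\det F\otimes\xi^{-1})\boxtimes\OO(r-1)\to0.
$$
As $ch_2(G\boxtimes\OO(a))=a\deg G$, this gives $(r-1)d'-d=0$,
contradicting (\ref{steep}). So $\dim\Hom(Q_\xi,F)\le1$.

Next consider a non-zero map $F\to K\xi^{-1}$. Its kernel $N$ is a
subbundle of rank $r-1$ with at least $r$ sections. By Theorem
\ref{structure}, $N\cong Q_{\xi'}$ for some $\xi'\in\W$, and $F/N$ has
degree $d'$. So the map is onto, and $\xi'=\det F\otimes K^{-1}\xi$.
We have just seen that $F$ contains only one copy of $Q_{\xi'}$, so
all such maps have the same kernel and are proportional. By Serre
duality $h^1(F\otimes\xi)\le1$.

Finally, Riemann--Roch gives
$$
\chi(F\otimes\xi)=2g-2+rd+r(1-g)=r(r+s)-2,
$$
and so $h^0(F\otimes\xi)\le r(r+s)-1$. In the exact sequence
\begin{equation} \label{homs}
0\to\Hom(Q_\xi,F)\to H^0(\xi)\otimes H^0(F)\to H^0(F\otimes\xi),
\end{equation}
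obtained from (\ref{Q}), the middle term has dimension $r(r+s)$. So
both of our upper bounds are attained.
\end{Proof}

This identifies $\W$ with a linear section of a Grassmannian, as in
Mukai's treatment of genus 8 \cite{Mu2}. For a Mukai bundle $F$, the
maps $\Lambda^rW\to H^0(\det F)$ define a section $\delta$ of
$H^0(\det F)\otimes\OO(1)$ on $\Gr(r,H^0(F))$, which has dimension
$rs=g$. Let $Z(F)$ be its zero scheme.

\begin{Corollary} \label{grass}
Let $F$ be a Mukai bundle. Then $\xi\mapsto H^0(Q_\xi)\subset H^0(F)$
is a bijection from $\W$ to the set of points of $Z(F)$. If $\W$ is
finite then $\det F=K$ and $\Lambda^rH^0(F)\to H^0(K)$ is onto. If
$\W$ has just one element $\xi$, then the Petri map
\begin{equation} \label{petri}
H^0(\xi)\otimes H^0(K\xi^{-1})\to H^0(K)
\end{equation}
is not injective.
\end{Corollary}

\begin{Proof}
A subspace $W$ lies in $Z(F)$ if and only if it generates a subsheaf
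of rank less than $r$. The saturation of this subsheaf has positive
excess, so it is some $Q_\xi$, and $W=H^0(Q_\xi)$. By Proposition
\ref{every} each $\xi\in\W$ occurs exactly once.

Thus $Z(F)$ is non-empty. If it is finite it must be cut out by at
least $g$ independent sections of $\OO(1)$, so the image of
$\Lambda^rH^0(F)\to H^0(\det F)$ has dimension at least $g$. As
$\det F$ has degree $2g-2$, this proves the second statement.

In that case the length of $Z(F)$ is the degree of $\Gr(r,r+s)$, which
is greater than one. So if $Z(F)$ has a single point $W=H^0(Q_\xi)$,
the derivative of $\delta$ there is not injective. This derivative
sends $a\in\Hom(W,H^0(F)/W)$ to
$\sum_iw_1\wedge\dots\wedge a(w_i)\wedge\dots\wedge w_r$, where the
$w_i$ are a basis of $W$. Under the isomorphisms
$\Lambda^{r-1}W\cong H^0(\xi)$ and $H^0(F)/W\cong H^0(K\xi^{-1})$ it
is the Petri map.
\end{Proof}

We come to the key step. As in the construction of \cite{BKM}, we let
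an extension vary in a pencil and find a member that splits. There the
pencil comes from the hyperplane sections of a Fano 3-fold; ours is an
abstract pencil of extensions.

\begin{Theorem} \label{dim1}
For all $\xi\in\W$ and $\eta\in\W'$ we have $\dim\M(\eta,\xi)\le1$.
\end{Theorem}

\begin{Proof}
Suppose that $V\subset\M(\eta,\xi)$ has dimension two. For
$0\ne e\in V$ the corresponding extension $F_e$ is a stable Mukai
bundle, by Theorem \ref{structure}.

Assume first that there is some $\xi'\in\W$ other than $\xi$. On
$C\times\Pee(V)=C\times\Pee^1$ we have the universal extension
$$
0\to Q_\xi\boxtimes\OO(1)\to\F\to\eta\boxtimes\OO\to0.
$$
By Proposition \ref{every} and base change, the spaces
$\Hom(Q_{\xi'},F_e)$ are the fibres of a line bundle $\OO(a)$ on
$\Pee^1$, and $Q_{\xi'}\boxtimes\OO(a)$ is a subbundle of $\F$. It is
not contained in $Q_\xi\boxtimes\OO(1)$, since the two subbundles have
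the same rank and different determinants. So it maps non-trivially to
$\eta\boxtimes\OO$, and $a\le0$. Taking determinants, we get a second
presentation
$$
0\to Q_{\xi'}\boxtimes\OO(a)\to\F\to\eta'\boxtimes\OO(b)\to0,
\qquad b=(r-1)(1-a)>0,
$$
where $\eta'=\eta\,\xi\,\xi'^{-1}$. Its restrictions to the curves
$C\times\{[e]\}$ have extension classes which form a section of
$\Ext^1_C(\eta',Q_{\xi'})\otimes\OO(a-b)$ on $\Pee^1$. As $a-b<0$ this
section is zero. So $F_e$ splits, contradicting its stability.

Now assume that $\W=\{\xi\}$, so that $\eta=K\xi^{-1}$. By (\ref{Q})
the space $T=\Hom(Q_\xi,\eta)$ is the kernel of the Petri map
(\ref{petri}), and it is non-zero by Corollary \ref{grass}. Composing
with $e\in V$ gives a map
$$
e_*\colon T\to\Ext^1(Q_\xi,Q_\xi).
$$
For $e\ne0$ it is injective, because by Proposition \ref{every} every
map $Q_\xi\to F_e$ lands in $Q_\xi$. Since $e$ annihilates $H^0(\eta)$,
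the image of $e_*$ lies in
$$
T'=\ker\Big(\Ext^1(Q_\xi,Q_\xi)\to
\Ext^1\big(H^0(\xi)^*\otimes\OO_C,Q_\xi\big)\Big).
$$
We compute $T'$ by applying $\Hom(\,\cdot\,,Q_\xi)$ to (\ref{Q}), and
then using $H^0(Q_\xi)=H^0(\xi)^*$ and the twist of (\ref{Q}) by
$\xi$:
\begin{align*}
T'\ &\cong\ \coker\big(H^0(\xi)\otimes H^0(Q_\xi)\to
H^0(Q_\xi\otimes\xi)\big) \\
&\cong\ \ker\big(H^1(\OO_C)\to H^0(\xi)^*\otimes H^1(\xi)\big).
\end{align*}
This is dual to the cokernel of (\ref{petri}). Both sides of
(\ref{petri}) have dimension $g$, so $\dim T'=\dim T>0$. Therefore
$\det(e_*\colon T\to T')$ is a homogeneous polynomial of positive
degree on $V$ with no non-trivial zero, which is impossible.
\end{Proof}

\begin{Theorem} \label{main}
Let $C$ be a Brill--Noether general curve of genus $g=rs\ge6$, with
$r,s\ge2$, and let $L$ be a line bundle of degree $2g-2$. Up to
isomorphism there is at most one semistable bundle $F$ of rank $r$ and
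determinant $L$ with $h^0(F)\ge r+s$. Any first order deformation of
$F$ which preserves its determinant and all of its sections is
trivial.

If $\W$ is finite, for instance if $C$ is Petri general, then $F$ can
only exist for $L=K$, and every first order deformation preserving its
sections is trivial.
\end{Theorem}

\begin{Proof}
If $F$ exists then $\W\ne\emptyset$. Fix $\xi\in\W$ and put
$\eta=L\xi^{-1}$. By Proposition \ref{every} and Theorem
\ref{structure}, $\eta\in\W'$ and every Mukai bundle of determinant
$L$ is given by a non-zero class in $\M(\eta,\xi)$. These classes are
all proportional by Theorem \ref{dim1}, so the bundles are isomorphic.

Let $R=k[\epsilon]/(\epsilon^2)$, and let $F_R$ be a deformation of
$F$ over $R$ to which all sections extend, with determinant
$L\otimes R$. Measuring dimensions over $k$, we have $h^0(F_R)=2(r+s)$,
and $h^0(F_R\otimes\xi)\le2r(r+s)-2$ by Proposition \ref{every}. So the
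sequence (\ref{homs}) for $F_R$ shows that $\Hom(Q_\xi,F_R)$ has
dimension at least two. The last map in
$$
0\to\Hom(Q_\xi,F)\to\Hom(Q_\xi,F_R)\to\Hom(Q_\xi,F)
$$
is therefore onto. Thus $Q_\xi\otimes R$ is a subbundle of $F_R$, and
taking determinants the quotient is $\eta\otimes R$. Write the
extension class as $e+\epsilon e_1$. By Nakayama's lemma
$H^0(F_R)\to H^0(\eta)\otimes R$ is onto, so $e_1\in\M(\eta,\xi)=ke$.
The class is then a unit multiple of $e$, and $F_R$ is trivial.

If $\W$ is finite then by Corollary \ref{grass} $L=K$, and any first
order deformation preserving the sections of $F$ also preserves those
of $\det F=K$. The class in $H^1(\OO_C)$ of the induced deformation of
$K$ then pairs to zero with $H^0(K)$. So it vanishes by Serre duality,
and the previous paragraph applies.
\end{Proof}

Serre duality turns this into a statement about multiplication of
sections.

\begin{Corollary} \label{corank}
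For $\xi\in\W$ and $\eta=K\xi^{-1}$, the map
$$
H^0(\eta)\otimes H^0(K\otimes Q_\xi\ve)\to
H^0(K\otimes\eta\otimes Q_\xi\ve)
$$
has corank one if $C$ carries a Mukai bundle of type $(r,s)$ with
determinant $K$, and is onto otherwise. In particular its corank does
not depend on $\xi$.
\end{Corollary}

\begin{Proof}
The cokernel is dual to $\M(\eta,\xi)$. Apply Theorem \ref{structure},
Proposition \ref{every} and Theorem \ref{dim1}.
\end{Proof}

\subsubsection*{Examples}

\noindent $\ \bullet\ \,$ For $r=2$ the set $\W$ consists of the
pencils of minimal degree $s+1$ on a curve of genus $2s$, and
$Q_\xi=\xi$. The map of Corollary \ref{corank} is
$H^0(\eta)\otimes H^0(\eta)\to H^0(\eta^2)$, which Voisin \cite{V}
related to the Wahl map. So on every Brill--Noether general curve of
even genus at least 6 it has corank at most one, and the corank is the
same for all minimal pencils.

\medskip
\noindent $\ \bullet\ \,$ When $\W$ is infinite the determinant can
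vary. Let $\pi\colon C\to E$ be a double cover of a complex elliptic
curve by a curve of genus 6. Then $C$ is neither hyperelliptic,
trigonal nor a plane quintic, so it is Brill--Noether general. For
$(r,s)=(2,3)$ the set $\W$ contains $\pi^*\Pic^2E$. If $G$ is a stable
bundle of rank 2 and degree 5 on $E$, then $\pi^*G$ is semistable of
degree 10 with at least 5 sections. So there is a Mukai bundle for
each determinant in $\pi^*\Pic^5E$, and by Theorem \ref{main} there is
only one.

\section{Curves on $K3$ surfaces}

We now work over the complex numbers. Let $S$ be a smooth projective
$K3$ surface, and let $j\colon C\hookrightarrow S$ be a smooth
Brill--Noether general curve of genus $g=rs\ge6$. Then $H=\OO_S(C)$ is
nef and big, and restricts to $K$ on $C$; slopes on $S$ are measured
against $H$. By Lazarsfeld \cite{La} the hypothesis on $C$ holds for
every smooth curve in $|H|$ if $\Pic S=\Z H$. By Shatova \cite{Sh} it
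holds for every smooth curve in $|H|$ whenever $(S,H)$ is
Brill--Noether general in the sense of Mukai. The set $\W$ is
non-empty by the existence theorem of Brill--Noether theory
(\cite{ACGH} V.1.1), its Brill--Noether number being zero.

For $\xi\in\W$, the Lazarsfeld bundle \cite{La} is the kernel of
$H^0(\xi)\otimes\OO_S\to j_*\xi$. Write $E_\xi$ for its dual, and put
$\eta=K\xi^{-1}$. Dualising gives
\begin{equation} \label{LM}
0\to H^0(\xi)^*\otimes\OO_S\to E_\xi\to j_*\eta\to0.
\end{equation}
So $E_\xi$ has rank $r$, determinant $H$ and Euler characteristic
$r+s$. Since $H^1(\OO_S)=0$ it is globally generated with
$h^0(E_\xi)=r+s$, and by construction $H^0(E_\xi\ve)=0$. Restricting
(\ref{LM}) to $C$ gives a Mukai extension
\begin{equation} \label{res}
0\to Q_\xi\to E_\xi|_C\to\eta\to0,
\end{equation}
and $H^0(E_\xi)\to H^0(E_\xi|_C)$ is an isomorphism. Exchanging $r$
and $s$ we get a bundle $E_\eta$ of rank $s$ in the same way.

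Say that $\xi$ \emph{extends to $S$} if it is the restriction of a
line bundle $\Xi$ on $S$ for which $H^0(\Xi)\to H^0(\xi)$ is onto. This
map is then an isomorphism, because $\Xi(-C)$ has negative degree on
the nef curve $C$. We use the same term for $\eta$.

\begin{Theorem} \label{extend}
The following are equivalent: the sequence (\ref{res}) splits; $\xi$
extends to $S$; $\eta$ extends to $S$. When they hold, the extension
$\Xi$ of $\xi$ can be chosen to be base point free, with
$$
h^0(\Xi)=r, \qquad h^1(\Xi)=h^2(\Xi)=0.
$$
When they do not, $E_\xi|_C$ is a Mukai bundle and $E_\xi$ is slope
stable.
\end{Theorem}

\begin{Remarks}
Such a $\Xi$ is what \cite{BKM} call a special Mukai class of type
$(r,s)$. So this gives their Theorem 1.3 for every $r$, without the
Petri condition. Shatova (\cite{Sh} Proposition 6.1) has shown that in
the absence of special Mukai classes the Lazarsfeld bundle is simple.
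\end{Remarks}

\begin{Proof}
Write $E=E_\xi$. Suppose that $\xi$ extends to $\Xi$. The evaluation
map $H^0(\xi)\otimes\OO_S\to\Xi$ induces a map $E\ve\to\Xi(-C)$ with
the same cokernel, and this cokernel vanishes along $C$. Dualising and
restricting to $C$ gives a non-zero map $\eta\to E|_C$. As
$\Hom(\eta,Q_\xi)=0$, it splits (\ref{res}).

Conversely suppose that (\ref{res}) splits. We show that both $\xi$
and $\eta$ extend; by the symmetry between them this proves the
equivalence.

Take $r\ge3$ first. We claim that $H^0(\Lambda^pE\ve)=0$ for $p\ge1$.
Indeed $E\ve$ is a subbundle of $H^0(E)^*\otimes\OO_S$, so a section
of $\Lambda^pE\ve$ is a constant form $\omega\in\Lambda^pH^0(E)^*$. Its
contraction with any $p-1$ elements of $H^0(E)$ lies in $H^0(E\ve)=0$,
so $\omega=0$.

Let $U\subset H^0(E)=H^0(E|_C)$ be the space of sections of the
summand $\eta$. For $u,u'\in U$ the product $u\wedge u'$ vanishes on
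$C$, so it lies in
$$
H^0\big((\Lambda^2E)(-C)\big)=H^0(\Lambda^{r-2}E\ve)=0.
$$
Thus $U$ generates a rank one subsheaf of $E$. Its saturation $B$ is
reflexive, so is a line bundle. Since $U$ generates $\eta$ at every
point of $C$, $B$ is a subbundle along $C$ and $B|_C=\eta$. So $\eta$
extends. Now set $\Xi=H\otimes B^{-1}$. The wedge product
$\Lambda^{r-1}E\to\Xi$ restricts on $C$ to the projection onto
$\det Q_\xi=\xi$. Since $\Lambda^{r-1}H^0(Q_\xi)\to H^0(\xi)$ is an
isomorphism, every section of $\xi$ lifts to $\Xi$, and $\xi$ extends
as well.

If $r=2$ then $s\ge3$. By (\ref{LM}) the kernel of
$H^0(E)\otimes\OO_S\to E$ is the kernel of
$H^0(\eta)\otimes\OO_S\to j_*\eta$, namely $E_\eta\ve$. So
$E_\eta\ve|_C$ is the kernel of the evaluation map of
$Q_\xi\oplus\eta$, and is decomposable. By Theorem \ref{structure} for
type $(s,r)$, the sequence (\ref{res}) for $E_\eta$ must split. The
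previous case applies to it, and again both line bundles extend.

Next we adjust $\Xi$. Its base locus misses $C$, so removing the fixed
part of $|\Xi|$ changes neither its sections nor its restriction to
$C$. By \cite{SD} (2.6 and 3.2) a complete linear system without fixed
components on a $K3$ surface is base point free, and has $h^1=0$ unless
it is $n$ times an elliptic pencil with $n\ge2$. In that case
$n=h^0(\Xi)-1=r-1$, so $r\ge3$ and the elliptic pencil cuts out on $C$
a pencil of degree $d/(r-1)=s+1<\phi_g(1)$. This contradicts
(\ref{BN}). Also $h^2(\Xi)=h^0(\Xi^{-1})=0$.

Finally, if (\ref{res}) does not split then $E|_C$ is a stable Mukai
bundle by Theorem \ref{structure}. A saturated subsheaf of $E$ is
locally free and restricts to a subsheaf of $E|_C$ of the same slope.
So $E$ is slope stable.
\end{Proof}

\begin{Theorem} \label{K3}
Let $C$ be a smooth Brill--Noether general curve of genus $g=rs\ge6$,
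with $r,s\ge2$, on a complex projective $K3$ surface $S$. Then $C$
carries exactly one Mukai bundle of type $(r,s)$ with determinant $K$,
and $\M(K\xi^{-1},\xi)$ is one dimensional for every $\xi\in\W$. It is
spanned by the class of (\ref{res}) if and only if $\xi$ does not
extend to $S$.

Suppose that no $\xi\in\W$ extends to $S$, as is the case when $S$ has
Picard rank one. Then $\W$ is finite, $E=E_\xi$ is independent of
$\xi$, and $E|_C$ is the only semistable bundle on $C$ of rank $r$ and
degree $2g-2$ with at least $r+s$ sections.
\end{Theorem}

\begin{Proof}
We begin with the second part. Suppose that $S$ has Picard rank one
and that some $\xi$ extends. Then so does $\eta$, and their extensions
are numerically equivalent to $cH$ and $(1-c)H$, where $c=d/(2g-2)$.
They have $r$ and $s$ sections respectively, so Riemann--Roch gives
$$
g=rs\ \ge\ \big(c^2(g-1)+2\big)\big((1-c)^2(g-1)+2\big)\ \ge\ g+3,
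$$
a contradiction.

Now let $S$ be any $K3$ surface to which no $\xi\in\W$ extends. The
bundles $E_\xi$ are slope stable with Mukai vector $(r,H,s)$, so they
are isomorphic by Mukai's argument \cite{Mu1}. Namely
$\chi(E_\xi,E_{\xi'})=2rs-H^2=2$, so by Serre duality there is a
non-zero map in one direction. It is injective by stability, and so is
an isomorphism since the determinants agree.

Let $F=E|_C$, and identify $H^0(F)$ with $H^0(E)$. For $W\in Z(F)$ the
determinant of $W\otimes\OO_S\to E$ is a section of $H$ vanishing on
$C$, so is a multiple of the equation of $C$. The multiples define a
section of the ample bundle $\OO(1)$ on $Z(F)$. If $Z(F)$ had positive
dimension this section would vanish at some point $W=H^0(Q_{\xi'})$.
The map $W\otimes\OO_S\to E$ would then have rank at most $r-1$
everywhere, and exactly $r-1$ near $C$. Its kernel would be a line
bundle $\Xi^{-1}$ restricting to $\xi'^{-1}\subset W\otimes\OO_C$, and
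the composition $W^*\to H^0(\Xi)\to H^0(\xi')$ would be an isomorphism.
So $\xi'$ would extend. Therefore $Z(F)$ is finite. So is $\W$, by
Corollary \ref{grass}, and Theorem \ref{main} shows that $F$ is the
only Mukai bundle of any determinant.

For the first part, by Theorems \ref{main} and \ref{extend} and
Corollary \ref{corank}, it is enough to find one $\xi\in\W$ with
$\M(K\xi^{-1},\xi)\ne0$. Surfaces of Picard rank one are dense in the
deformation space of $(S,H)$ (\cite{H} Chapter 6), and $C$ deforms
along with $(S,H)$ because $H^1(H)=H^2(H)=0$. Brill--Noether generality
is an open condition. So in this family $C$ is a limit of smooth
Brill--Noether general curves $C_n$ lying on $K3$ surfaces of Picard
rank one. Choose $\xi_n\in\W(C_n)$. The relative Picard variety is
proper, so after passing to a subsequence they converge to some
$\xi\in\W$.

Over the family of all such pairs of a curve and a line bundle, the
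numbers $h^0(\xi)$, $h^0(\eta)$, $h^0(Q_\xi)$ and
$\dim\Hom(\eta,Q_\xi)$ are constant, by (\ref{BN}) and Lemma
\ref{Qprops}. So locally $\M(\eta,\xi)$ is the fibrewise kernel of a
map of vector bundles, and its dimension is upper semicontinuous. It
is non-zero at each $(C_n,\xi_n)$, and therefore at $(C,\xi)$.
\end{Proof}

For $\Pic S=\Z C$ this gives Theorem 1.4 of \cite{BKM} for every $r$,
and for every smooth curve in $|C|$. By the last sentence of Theorem
\ref{main}, the Brill--Noether locus of rank $r$, degree $2g-2$ and
$r+s$ sections on such a curve is then a single reduced point, in every
genus $g=rs\ge6$.

\begin{thebibliography}{[ACGH]}

\bibitem[AFO]{AFO}
Aprodu, M., Farkas, G. and Ortega, A. (2014).
\emph{Restricted Lazarsfeld--Mukai bundles and canonical curves.}
arXiv:1410.0857.

\bibitem[ACGH]{ACGH}
Arbarello, E., Cornalba, M., Griffiths, P. and Harris, J. (1985).
\emph{Geometry of algebraic curves, I.} Springer-Verlag.

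\bibitem[BKM]{BKM}
Bayer, A., Kuznetsov, A. and Macr\`\i, E. (2024).
\emph{Mukai bundles on Fano threefolds.} arXiv:2402.07154.

\bibitem[FO]{FO}
Farkas, G. and Ortega, A. (2012).
\emph{Higher rank Brill--Noether theory on sections of $K3$ surfaces.}
Internat. Jour. Math. \textbf{23}, 1250075.

\bibitem[Fe]{Fe}
Feyzbakhsh, S. (2022).
\emph{Hyperk\"ahler varieties as Brill--Noether loci on curves.}
arXiv:2205.00681.

\bibitem[FL]{FL}
Feyzbakhsh, S. and Li, C. (2018).
\emph{Higher rank Clifford indices of curves on a $K3$ surface.}
arXiv:1810.10825.

\bibitem[H]{H}
Huybrechts, D. (2016).
\emph{Lectures on $K3$ surfaces.} Cambridge University Press.

\bibitem[LN]{LN}
Lange, H. and Newstead, P.\,E. (2008).
\emph{Clifford indices for vector bundles on curves.} arXiv:0811.4680.

\bibitem[La]{La}
Lazarsfeld, R. (1986).
\emph{Brill--Noether--Petri without degenerations.} Jour. Diff. Geom.
\textbf{23}, 299--307.

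\bibitem[Mu1]{Mu1}
Mukai, S. (1987).
\emph{On the moduli space of bundles on $K3$ surfaces, I.} In: Vector
bundles on algebraic varieties, Oxford University Press, 341--413.

\bibitem[Mu2]{Mu2}
Mukai, S. (1993).
\emph{Curves and Grassmannians.} In: Algebraic geometry and related
topics (Inchon, 1992), International Press, 19--40.

\bibitem[Mu3]{Mu3}
Mukai, S. (2001).
\emph{Non-abelian Brill--Noether theory and Fano 3-folds.} Sugaku
Expositions \textbf{14}, 125--153.

\bibitem[Mu4]{Mu4}
Mukai, S. (2010).
\emph{Curves and symmetric spaces, II.} Ann. Math. \textbf{172},
1539--1558.

\bibitem[PR]{PR}
Paranjape, K. and Ramanan, S. (1988).
\emph{On the canonical ring of a curve.} In: Algebraic geometry and
commutative algebra, II, Kinokuniya, 503--516.

\bibitem[SD]{SD}
Saint-Donat, B. (1974).
\emph{Projective models of $K3$ surfaces.} Amer. Jour. Math.
\textbf{96}, 602--639.

\bibitem[Sh]{Sh}
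Shatova, I. (2026).
\emph{Brill--Noether generality of curves and $K3$ surfaces.}
arXiv:2601.14709.

\bibitem[V]{V}
Voisin, C. (1992).
\emph{Sur l'application de Wahl des courbes satisfaisant la condition
de Brill--Noether--Petri.} Acta Math. \textbf{168}, 249--272.

\end{thebibliography}
\end{document}
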